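# Suppressing the Measurement-Induced Heating of a Trapped Ion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We theoretically study how little a trapped ion can be heated by fluorescence readout. Ordinarily each photon adds a number of quanta proportional to $1/\omega$, where $\omega$ is the trap frequency, however slowly the photons are scattered. We show that reversibly squeezing the motion and exciting the ion once per half period replaces $\omega$ by $\sqrt{\omega^2+\gamma^2/4}$, where $\gamma$ is the linewidth, and cancels the absorption recoil. For the parameters of a recent $^{171}$Yb$^+$ experiment, the ideal reduction is 16-fold. We prove that no modulation below the maximum trap frequency gives less emission heating, unless the light coherently de-excites the ion. When it does, the heating at fixed photon number falls to zero as $T^{-1/3}$ with the readout time $T$, and we derive a matching lower bound.

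## 1. Introduction

A trapped-ion qubit is read out by scattering photons, and every photon shakes the ion. Rasmusson *et al.* [1] measured this heating in $^{171}$Yb$^+$ and found more than $2\times10^4$ quanta/s, about 30 times their ambient rate. They reproduced the data with a semiclassical trajectory model. In that model, slower scattering only lengthens the readout and gives the same final energy, so they concluded that mid-circuit measurements require recooling.

Existing remedies work around the recoil. The ions can be recooled [2], which erases the motional state, or the bright outcomes can be discarded [3]. A motional state can be stored in a mode in which the measured ion does not move, while the other modes heat [4]. Trains of $\pi$ pulses reduce absorption heating in tweezer imaging [5]. A recent proposal raises $\omega$ by an order of magnitude or more [6]. In all these cases, a mode that moves the fluorescing ion still receives the full emission recoil, proportional to $1/\omega$ per photon.

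Previous work supplies the ingredients of a different approach. Stroboscopic probing every half period is a classic way to evade back-action [7], and accelerators limit scattering-induced heating by focusing the beam at the scatterer [8]. Squeezing a state before a noisy channel can protect it [9], and reversible squeezing of ion motion has been demonstrated [10]. Trap-commensurate timing is used against recoil errors in ion-photon entanglement [11]. Closest to our work, Trautmann, Alber and Leuchs [12] proposed squeezing an ion so that it is well localized while it absorbs a single photon. Their aim was absorption efficiency, and they did not treat the heating caused by readout.

Here, we combine these ideas into a readout that suppresses the recoil itself, for arbitrary motional states. We solve it without a Lamb-Dicke expansion and prove lower bounds that hold for all trap modulations of bounded curvature. We also extend it to ion chains. To our knowledge, the readout scheme and the bounds are new. The work is analytical, and our numerical values are evaluations of the derived formulas.

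## 2. Heating by a Steady Beam

We first fix the model and the baseline. An ion of mass $m$ moves in a harmonic secular potential. Its dark qubit state does not couple to the light. Its bright state $|g\rangle$ couples to an excited state $|e\rangle$, which decays back to $|g\rangle$ at rate $\gamma$. In the interaction picture of the motion,

$$
\dot\rho=-\frac{i}{\hbar}[H_L,\rho]+\gamma\left\langle e^{-ik\mathbf u\cdot\hat{\mathbf r}(t)}\sigma\rho\,\sigma^\dagger e^{ik\mathbf u\cdot\hat{\mathbf r}(t)}\right\rangle_{\mathbf u}-\frac\gamma2\{\sigma^\dagger\sigma,\rho\}. \tag{1}
$$

Here $\sigma=|g\rangle\langle e|$ and $H_L$ is the laser coupling. The average runs over emission directions and is symmetric under $\mathbf u\to-\mathbf u$.

Along the axis $x$ of interest, let $f_s=\langle u_x^2\rangle$, and let $f_x$ be the squared projection of the beam direction. We write $\omega_R=\hbar k^2/2m$ for the recoil frequency and $p(t)$ for the excited population. The mean number of scattered photons is $N=\gamma\int p\,dt$.

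For a steady resonant beam, the standard heating formula [1,13] is

$$
\Delta\bar n=N(f_s+f_x)\frac{\omega_R}{\omega}. \tag{2}
$$

Our examples use the parameters of Ref. [1]: $\omega=2\pi\times1.09$ MHz, $\gamma=2\pi\times19.6$ MHz, $\omega_R=2\pi\times8.55$ kHz, $f_s=1/3$ and $f_x=1/4$. Equation (2) then gives $4.6\times10^{-3}$ quanta per photon. The heating and scattering rates reported in Ref. [1] correspond to $3.4\times10^{-3}$.

## 3. Envelope Model

We now let the potential be $mK(t)x^2/2$, with $K$ piecewise continuous and equal to $\omega^2$ outside the readout interval $[0,T]$. Following Lewis and Riesenfeld [14], let $y(t)$ solve $\ddot y+Ky=0$ with $y=e^{i\omega t}/\sqrt\omega$ for $t\ge T$. Then $\mathrm{Im}(y^*\dot y)=1$ at all times, and

$$
\hat x(t)=\sqrt{\hbar/2m}\,\big(y^*\hat b+y\,\hat b^\dagger\big),
$$

where $\hat b^\dagger\hat b$ counts the final phonons. We call $\beta=|y|^2$ the envelope. We require $\beta=1/\omega$ also for $t\le0$, so that the modulation merely rotates the state of a dark ion in phase space.

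A momentum kick $\hbar ku$ at time $t$ is exactly the displacement

$$
e^{iku\hat x(t)}=\hat D\big(iu\sqrt{\omega_R}\,y(t)\big). \tag{3}
$$

Since $\hat D^\dagger(\alpha)\hat b\hat D(\alpha)=\hat b+\alpha$ and $\langle u_x\rangle=0$, Eq. (1) gives

$$
\Delta\bar n=Q_L+Q,\qquad Q=f_s\omega_R\,\gamma\int p(t)\beta(t)\,dt. \tag{4}
$$

The term $Q_L$ comes from the commutator with $H_L$ and vanishes for a mode perpendicular to the beam. The term $Q$ is the emission heating. In an unmodulated trap, $Q=Nf_s\omega_R/\omega$ for every laser waveform, which confirms the conclusion of Ref. [1] for that setting.

Equation (4) also shows a way out: the ion should fluoresce only when $\beta$ is small. Lowering the trap frequency to $\omega e^{-r}$ for a time $\pi e^r/2\omega$ squeezes the motion [15]. Back at frequency $\omega$, the envelope oscillates as

$$
\beta(t)=\frac{\cosh2r-\sinh2r\,\cos(2\omega t-\chi)}{\omega}. \tag{5}
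$$

Repeating the same step at a maximum of $\beta$ undoes the squeezing.

Suppose the emission takes place between the two steps, and let $c=(\gamma/N)\int p\,e^{2i\omega t}dt$. Then $Q$ is smallest for $\chi=\arg c$ and $\tanh2r=|c|$, where

$$
Q=Nf_s\frac{\omega_R}{\omega}\sqrt{1-|c|^2}. \tag{6}
$$

A steady beam has $c=0$, so squeezing reduces $Q$ only if the light is also pulsed.

Both readouts below act on the motion as a random displacement $\hat D(\alpha)$ whose statistics do not depend on the motional state. Such descriptions of recoil are familiar from optical pumping [16]. For these readouts we quote $\Delta\bar n=\mathbb E|\alpha|^2$, the phonon gain of any state with $\langle\hat b\rangle=0$.

This quantity also bounds the damage to a stored state. Write $\hat D(\alpha)=e^{-i\hat Y}$. In a pure state of mean occupation $\bar n_0$ we have $\langle\hat Y^2\rangle\le(4\bar n_0+2)|\alpha|^2$ and $|\langle\hat D\rangle|\ge1-\langle\hat Y^2\rangle/2$. Up to the known rotation, the fidelity therefore obeys

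$$
F\ge1-(4\bar n_0+2)\,\Delta\bar n. \tag{7}
$$

## 4. Measurement-Induced Heating with Squeezed Motion

We now consider an even number $W$ of pulses at times $t_j=t_0+j\pi/\omega$. Each is treated as instantaneous and excites $|g\rangle$ with probability $P$, so that $N=WP$. Define

$$
\Omega=\sqrt{\omega^2+\gamma^2/4},\qquad\epsilon=e^{-\pi\gamma/\omega}.
$$

Here $\epsilon$ is the probability that an excitation survives for half a period, about $3\times10^{-25}$ in our example. We neglect such survival, and we unsqueeze at least half a period after the last pulse.

We choose $\sinh2r=\gamma/2\omega$ and time the squeezing so that, with $s=t-t_0$,

$$
\beta=\beta_0(s)=\frac{\Omega-\frac\gamma2\cos(2\omega s-\chi)}{\omega^2},\qquad\tan\chi=\frac{2\omega}{\gamma}. \tag{8}
$$

It is useful to average the envelope over one decay:

$$
\tilde\beta(t)=\int_0^\infty\gamma e^{-\gamma s}\beta(t+s)\,ds.
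$$

Direct evaluation of Eq. (8) gives $\beta(t_j)=\tilde\beta(t_j)=1/\Omega$.

Each pulse either leaves the ion untouched or leads to one absorption and one emission. By Eq. (3), the total displacement is

$$
\alpha=i\sqrt{\omega_R}\sum_j n_j\Big[\sqrt{f_x}\,y(t_j)-u_j\,y(t_j+s_j)\Big].
$$

The variables $n_j\in\{0,1\}$, $s_j$ and $u_j$ are independent. The $n_j$ have mean $P$, the delays $s_j$ are exponential with rate $\gamma$, and the $u_j$ have mean zero and variance $f_s$.

Since $y(t_j)=(-1)^jy(t_0)$, the mean absorption kicks cancel in pairs and $\mathbb E\alpha=0$. The absorption terms contribute a variance $\omega_Rf_xWP(1-P)\beta(t_0)$, and the emission terms contribute $\omega_Rf_sWP\tilde\beta(t_0)$. Hence

$$
\boxed{\;\Delta\bar n=N\,\big[f_s+(1-P)f_x\big]\,\frac{\omega_R}{\sqrt{\omega^2+\gamma^2/4}}\;} \tag{9}
$$

For $\pi$ pulses the heating is below $2f_s\omega_R/\gamma$ per photon, regardless of the trap frequency. Our example gives $2.9\times10^{-4}$ quanta per photon. This is 16 times less than Eq. (2) and 12 times less than the value reported in Ref. [1]. For any $P$, the improvement over Eq. (2) is at least $\Omega/\omega=9.0$.

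The emission heating in this 1.09 MHz trap equals that of an ordinary 9.86 MHz trap, comparable to the tenfold increase in confinement considered in Ref. [6]. The required squeezing is $r=1.45$, or 12.6 dB. Reference [10] reversed squeezing up to $r\approx2$ without measurable loss of ground-state population.

**Optimality.** A more elaborate modulation might be expected to do better. Consider any $K(t)\le\omega^2$, including intervals in which the trap is off or inverted. We prove (Appendix A) that

$$
\tilde\beta(t)\ge1/\Omega\quad\text{for all }t. \tag{10}
$$

Now suppose that the light never causes net stimulated emission, so that $d\nu=dp+\gamma p\,dt\ge0$. This covers steady illumination, rate-equation pumping and the pulses above. Then $p(t)=\int_{-\infty}^te^{-\gamma(t-s)}d\nu(s)$ and $\int d\nu=N$, and Eq. (4) gives

$$
Q=f_s\omega_R\int\tilde\beta\,d\nu\;\ge\;Nf_s\frac{\omega_R}{\Omega}. \tag{11}
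$$

Equation (9) with $P=1$ attains this bound. We call it the lifetime limit.

**Below the lifetime limit.** A coherent drive can return the excited amplitude to $|g\rangle$ before it decays, confining the emission to windows shorter than $1/\gamma$. The confinement is imperfect, because a decay inside a window can be followed by re-excitation and a late photon. The balance between these effects sets the minimum heating.

Let $\mu=\pi N/\omega T$ be the number of photons per half period, and define

$$
\boxed{\;Q_*=\sqrt{\frac35}\;Nf_s\omega_R\left(\frac{6\mu}{\gamma\Omega^2}\right)^{1/3}\propto\frac{N^{4/3}}{T^{1/3}}\;} \tag{12}
$$

We take $T\to\infty$ at fixed $N$. Suppose the internal state starts in $|g\rangle$ and obeys the optical Bloch equations with an arbitrary prescribed Hamiltonian. For every modulation with $K\le\omega^2$, we find (Appendix B)

$$
Q\ge\big(1-o(1)\big)(1-\epsilon)^{1/3}\,Q_*. \tag{13}
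$$

Conversely, consider far-detuned pulses that give the dressed state connected to $|g\rangle$ the excited fraction

$$
q(t)=\Omega^2\big[h^2-(t-t_j)^2\big]_+,\qquad h=\left(\frac{3\mu}{4\gamma\Omega^2}\right)^{1/3}, \tag{14}
$$

where $[x]_+=\max(x,0)$. We center the pulses on the minima of Eq. (5) and set the minimum value of $\beta$ to $a=\sqrt{3/5}\,h$. In the secular limit of large detuning, with the motion kept quantum, we find (Appendix C)

$$
Q=\big(1+o(1)\big)Q_*,\qquad\Delta\bar n=\big(1+o(1)\big)\left(1+\frac{2f_x}{3f_s}\right)Q_*. \tag{15}
$$

The bounds on $Q$ thus agree, including the constant, up to the factor $(1-\epsilon)^{1/3}$. By Eq. (7), a bright ion can scatter any fixed number of photons into free space while its motional state is preserved with fidelity approaching one. Slower readout does reduce the heating once the trap is modulated.

**Several modes.** Equation (9) holds on all three axes at once if each is squeezed and the pulse spacing is an odd multiple of each half period. Commensurability is not essential, however.

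Consider either the three modes of one ion or all radial modes of a linear chain of identical ions, with distinct frequencies $\omega_l$. Let $\xi_l$ be the participation of the illuminated ion in mode $l$. For every $\delta>0$ there is a single, arbitrarily weak quadrupole waveform and a train of $\pi$ pulses such that (Appendix D)

$$
\Delta\bar n_l\le(1+\delta)\,Nf_s\,\xi_l^2\,\frac{\omega_R}{\sqrt{\omega_l^2+\gamma^2/4}}\quad\text{for all }l, \tag{16}
$$

with $f_s$ evaluated along the axis of each mode. The modes along one axis satisfy $\sum_l\xi_l^2=1$. Together they gain less than $2(1+\delta)f_s\omega_R/\gamma$ quanta per photon, for any chain length. This is an existence result, and we do not bound the duration of the waveform.

**Costs.** One photon per half period is $2.2\times10^6$ photons/s, three times fewer than in Ref. [1]. Squeezing also amplifies electric-field noise, for dark as well as bright ions.

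A random force couples to $\hat x(t)$ at all times. During the pulse train, an ambient rate $\dot{\bar n}_a$ therefore becomes $\dot{\bar n}_a\omega\beta(t)$, which averages to $\dot{\bar n}_a\cosh2r$. Adding this to $Q$ for $P=1$ and optimizing $r$ again gives

$$
\frac{\Delta\bar n}{N}=f_s\frac{\omega_R}{\omega}\sqrt{\left(1+\frac{\pi\dot{\bar n}_a}{f_s\omega_R}\right)^2-\frac{\gamma^2}{4\Omega^2}}. \tag{17}
$$

At the ambient rate of Ref. [1], 770 s$^{-1}$, this is $1.4\times10^{-3}$, a threefold improvement over Eq. (2). At 10 s$^{-1}$ it is $3.3\times10^{-4}$, a 14-fold improvement.

A trap-frequency error $\delta\omega$ rotates the squeezed state before it is unsqueezed, which adds $\sinh^2(2r)\sin^2(\delta\omega T)$ quanta to the ground state. For $N=100$, the pulse train lasts 46 µs and the recoil heating falls from 0.46 to 0.029 quanta. An error of $2\pi\times30$ Hz adds 0.006. Readouts of several thousand photons need stability of a few hertz, so the scheme favors efficient photon collection.

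*Discussion and Outlook*—The heating in Eq. (2) is a property of the unmodulated trap and can be avoided. With reversible squeezing, the emission heating is set by the excited-state lifetime. With coherent de-excitation as well, it has no positive floor and follows the cube-root law of Eq. (12).

Equation (9) is the result closest to experiment. Equation (12) is mainly a limit of principle, since a further ninefold reduction in $Q$ takes about a thousand times longer and ambient noise will usually intervene.

Our model neglects micromotion and anharmonicity and assumes a closed two-level transition. On the multilevel $^{171}$Yb$^+$ detection transition, $P<1$ and successive excitations may be correlated. This changes the absorption term of Eq. (9) but not the emission heating per photon.

The lower bounds concern $Q$, which is the entire heating of modes perpendicular to the beam. They do not exclude offsetting it by laser cooling, or correcting it with a bosonic code. Equation (13) also assumes no feedback from detected photons and no entanglement between the internal state and the motion. Future work may seek short waveforms for Eq. (16), which would make the scheme practical in chains.

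## Appendix A. Derivation of the Lifetime Limit

We prove Eq. (10) by comparing an arbitrary envelope with $\beta_0$. Shift the time origin to $t$, and let primes denote $d/ds$. Define

$$
S=\frac{\sin\omega s}{\omega},\qquad R=\cos\omega s-\frac\gamma2S,\qquad y_0=\frac{R+i\Omega S}{\sqrt\Omega}=\sqrt{\beta_0}\,e^{i\psi}.
$$

The function $y_0$ solves $y_0''+\omega^2y_0=0$ with $\mathrm{Im}(y_0^*y_0')=1$, and its envelope is Eq. (8). Direct calculation gives

$$
\Omega\beta_0=R^2+\Omega^2S^2=1-\gamma RS,\qquad(RS)'=R^2-\Omega^2S^2. \tag{A1}
$$

Write $y_0'/y_0=A+iB$. Then $A=\beta_0'/2\beta_0$, $B=\psi'=1/\beta_0$ and $A'=B^2-A^2-\omega^2$.

For any $K\le\omega^2$, the corresponding solution $y$ satisfies

$$
\tfrac12\beta''+\omega^2\beta\;\ge\;\tfrac12\beta''+K\beta=|y'|^2\;\ge\;A\beta'+2B-(A^2+B^2)\beta.
$$

The last step is the expansion of $|y'-(A+iB)y|^2\ge0$. Both inequalities are equalities for $y_0$. The difference $\zeta=\beta-\beta_0$ therefore obeys

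$$
L\zeta\equiv\tfrac12\zeta''-A\zeta'+(\omega^2+A^2+B^2)\zeta\ge0.
$$

Using the equation for $A'$ and $d/d\psi=\beta_0\,d/ds$, the adjoint operator is

$$
L^\dagger G=\tfrac12G''+AG'+2B^2G=\frac{G_{\psi\psi}+4G}{2\beta_0^2}.
$$

We choose $G=(\gamma/\Omega^2)e^{-\gamma s}\sin^2\psi\ge0$. Then

$$
G_{\psi\psi}+4G=\frac{\gamma e^{-\gamma s}}{\Omega^2}\Big[2-2\gamma\beta_0\sin2\psi+\gamma(\gamma\beta_0-\beta_0')\,\beta_0\sin^2\psi\Big].
$$

By definition, $\beta_0\sin2\psi=2RS$ and $\beta_0\sin^2\psi=\Omega S^2$. Equation (A1) gives $\Omega(\gamma\beta_0-\beta_0')=2\gamma R^2$. The bracket is thus $2(1-\gamma RS)^2=2\Omega^2\beta_0^2$, so $L^\dagger G=\gamma e^{-\gamma s}$.

We have $G(0)=G'(0)=0$. At late times $G$ decays exponentially, while $\zeta$ and $\zeta'$ stay bounded. Integration by parts therefore has no boundary terms, and

$$
\tilde\beta-\frac1\Omega=\int_0^\infty\zeta\,L^\dagger G\,ds=\int_0^\infty G\,L\zeta\,ds\ge0.
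$$

## Appendix B. Derivation of the Cube-Root Bound

Let $M$ be the determinant of the $2\times2$ internal density matrix. It satisfies $0\le M\le p$ and is unchanged by Hamiltonian evolution. Spontaneous decay gives $\dot p=-\gamma p$ and $d|\rho_{eg}|^2/dt=-\gamma|\rho_{eg}|^2$. Inserting these into $M=p(1-p)-|\rho_{eg}|^2$ yields, for any drive,

$$
\dot M=\gamma(p^2-M).
$$

Since $M$ starts at zero, $\int M\,dt=\int p^2dt$ and $\int M\beta\,dt=\int p^2\tilde\beta\,dt$.

Put $J=\gamma\int p\beta\,dt$, so that $Q=f_s\omega_RJ$. For $0<\lambda<1/\Omega$,

$$
\begin{aligned}
J-\lambda N&=\gamma\int\Big\{(p-M)(\beta-\lambda)+p^2(\tilde\beta-\lambda)\Big\}dt\\
&\ge\gamma\int\Big\{p^2(\tilde\beta-\lambda)-p\,[\lambda-\beta]_+\Big\}dt\\
&\ge-\gamma\int\frac{[\lambda-\beta]_+^2}{4(\tilde\beta-\lambda)}\,dt.
\end{aligned} \tag{B1}
$$

The last step minimizes over $p$, using $\tilde\beta>\lambda$ from Eq. (10). The final integral depends only on the trap. We estimate it as $\lambda\to0$, and all $o(1)$ terms below are uniform in $K$.

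Let $t_*$ be a local minimum of $\beta$ with value $a<\lambda$. Then

$$
\beta(t_*+s)=aC_K(s)^2+S_K(s)^2/a,
$$

where $C_K$ and $S_K$ solve the equation of motion with initial data $(1,0)$ and $(0,1)$. Because $K\le\omega^2$, Sturm comparison gives $|S_K|\ge|\sin\omega s|/\omega$ for $|s|\le\pi/\omega$, and $C_K\ge\cos\omega s$ for $|s|\le\pi/2\omega$. With $s_\lambda=\arcsin(\omega\lambda)/\omega$, three facts follow:

1. For $s_\lambda\le|s|\le\pi/\omega-s_\lambda$, we have $\beta\ge\lambda^2/a>\lambda$.
2. For $|s|\le s_\lambda$, we have $\beta\ge a+(1-o(1))s^2/a$.
3. For $|s|\le s_\lambda$, with $\kappa=(1-\epsilon)/2\Omega^2$,

$$
\tilde\beta(t_*+s)\ge e^{-\gamma s_\lambda}\int_{s_\lambda}^{\pi/\omega}\gamma e^{-\gamma\tau}\frac{\sin^2\omega\tau}{\omega^2a}\,d\tau=\big(1-o(1)\big)\frac\kappa a.
$$

By facts 2 and 3, the interval $|s|\le s_\lambda$ contributes at most

$$
\big(1+o(1)\big)\frac{\gamma a}{4\kappa}\cdot\frac{16}{15}\,a^{1/2}(\lambda-a)^{5/2}\le\big(1+o(1)\big)C_0\lambda^4,\qquad C_0=\frac{5\sqrt{15}\,\gamma}{1024\,\kappa},
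$$

to the magnitude of the last line of Eq. (B1). The maximum occurs at $a=3\lambda/8$.

The set where $\beta<\lambda$ lies in $[0,T]$, and each of its components contains a local minimum. Choose a maximal family of such minima separated by at least $\pi/\omega-s_\lambda$. By fact 1, their intervals cover the set. Their number is at most $1+T/(\pi/\omega-s_\lambda)=(1+o(1))N/\mu$. Hence

$$
\frac JN\ge\lambda-\big(1+o(1)\big)\frac{C_0\lambda^4}{\mu}.
$$

Taking $\lambda=(\mu/4C_0)^{1/3}$ gives $J/N\ge(1-o(1))\,3\lambda/4$, where

$$
\left(\frac{3\lambda}{4}\right)^3=(1-\epsilon)\left(\frac35\right)^{3/2}\frac{6\mu}{\gamma\Omega^2}.
$$

This is Eq. (13). Since Eq. (B1) is linear in $J$ and $N$, the bound also survives averaging over classical noise in the drive.

## Appendix C. Derivation of the Heating for Detuned Pulses

We apply the unitary $\exp[-i\mathbf k\cdot\hat{\mathbf r}(t)\,\sigma^\dagger\sigma]$, which acts trivially before and after the readout. It removes the motion from $H_L$ and adds the Doppler term $\hbar\mathbf k\cdot\dot{\hat{\mathbf r}}\,\sigma^\dagger\sigma$, together with a constant recoil shift. Each jump now carries both the absorption and the emission kick.

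We let the detuning tend to infinity at fixed $q(t)$ and use the standard dressed-atom secular equations [17]. Label the dressed states $z=0,1$, with excited fractions $p_z=q+(1-2q)z$. Then $z(t)$ is a Markov process independent of the motion, with three kinds of jump:

- Carrier jumps leave $z$ unchanged and have rate $\gamma q(1-q)$ in either state.
- Jumps $0\to1$ have rate $\gamma q^2$.
- Jumps $1\to0$ have rate $\gamma(1-q)^2$.

The Doppler term is diagonal in $z$ and displaces the motion. With jump times $\tau_i$, the total displacement is

$$
\alpha=i\sqrt{\omega_R}\Big[\sqrt{f_x}\,Z-\sum_iu_iy(\tau_i)\Big],\qquad Z=\sum_iy(\tau_i)-\int\dot y\,p_z\,dt.
$$

The $u_i$ have zero mean given the jump record, so $\Delta\bar n=Q+f_x\omega_R\,\mathbb E|Z|^2$.

**Emission.** The peak excited fraction is $q_0=\Omega^2h^2\to0$, and $\gamma\int q\,dt=\mu$ for each pulse. The probability $w$ of $z=1$ obeys

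$$
\dot w=\gamma q^2-\gamma\,[1-2q(1-q)]\,w,
$$

and $p=q+(1-2q)w$. The bracket lies between $1-2q_0$ and $1$. Therefore $N=(1+o(1))W\mu$ and

$$
J=\gamma\int q\beta\,dt+\big(1+o(1)\big)\,\gamma\int q^2\tilde\beta\,dt.
$$

Measured from a pulse center, $\beta=a\cos^2\omega s+\sin^2(\omega s)/\omega^2a$. Within a pulse, $\beta=a+s^2/a+O(h^3)$ and $\tilde\beta=(1+o(1))/2\Omega^2a$. To leading order, each pulse then contributes

$$
\gamma\int q\beta\,dt=\mu\left(a+\frac{h^2}{5a}\right)=\frac43\mu a,\qquad\gamma\int q^2\tilde\beta\,dt=\frac{2\mu h^2}{5a}=\frac23\mu a.
$$

Thus $J=(1+o(1))\,2Na$, which gives $Q=(1+o(1))Q_*$.

The two squeezing steps last a time $O(h^{-1/2})=o(T)$. During them $\beta\le1/\omega^2a$, so emission after the last pulse changes $J$ only by a relative amount $O(1/W)$.

**Absorption.** Integrating by parts gives $Z=\sum_iy(\tau_i)+\int y\,dp_z$, that is,

$$
Z=\sum_{\rm carrier}y+\int\dot q\,y\,dt+\Big[\sum_{0\to1}(2-2q)y+\sum_{1\to0}2qy-2\int z\dot q\,y\,dt\Big].
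$$

Every term is supported within the pulses, where $|y|^2=O(h)$.

Since $y$ changes sign from one pulse to the next and $W$ is even, the second term vanishes and the first has zero mean. The carrier jumps form a Poisson process, so the first term has variance

$$
\gamma\int q(1-q)\beta\,dt=\big(1+o(1)\big)\tfrac43Na.
$$

The bracket vanishes unless the ion visits $z=1$. The number of visits is dominated by a Poisson variable of mean $\gamma\int q^2dt=O(Nq_0)$. Each visit lasts at most an exponential time of rate $\gamma(1-q_0)^2$, and each pulse it overlaps adds at most $2q_0$ to $\int z|\dot q|\,dt$. At fixed $N$, the mean square of the bracket is therefore $O(hq_0)=o(a)$.

It follows that $\mathbb E|Z|^2=(1+o(1))\tfrac43Na$, which completes Eq. (15).

## Appendix D. Refocusing of Many Modes

A potential $mv(t)(x^2-y^2)/2$, where $x$ and $y$ here denote the radial coordinates, leaves the equilibrium positions and mode vectors of a linear chain unchanged. It gives $K_l=\omega_l^2+c_lv(t)$ with $c_l=\pm1$. For one ion we instead use $x^2+y^2-2z^2$, so that $c_l=1,1,-2$.

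The transfer matrices of the modes evolve on a product of copies of $SL(2,\mathbb R)$ under $X_0+vX_1$, where

$$
X_0=\bigoplus_l\begin{pmatrix}0&1\\-\omega_l^2&0\end{pmatrix},\qquad X_1=\bigoplus_l c_l\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
$$

Let $H_l=\mathrm{diag}(1,-1)$ in block $l$. Then $[X_0,X_1]=-\sum_lc_lH_l$ and $[X_0,[X_0,H_l]]=-4\omega_l^2H_l$. The frequencies are distinct, so repeated commutators isolate each $H_l$. The elements $H_l$, $[X_0,H_l]$ and $[X_1,H_l]$ span block $l$. Hence $X_0$ and $X_1$ generate the full Lie algebra.

We now use the standard recurrence argument [18,19]. Fix $v_0>0$. The group elements reachable with $|v|\le v_0$ form a semigroup. Because the generators span the Lie algebra, this semigroup contains a nonempty open set $U$ [18].

Free evolution is recurrent, so the closure of the semigroup contains $e^{-tX_0}$. By the Trotter formula it also contains $e^{\pm tX_1}$, and hence the whole group. For any group element $V$, the open set $VU^{-1}$ therefore contains a reachable element. It follows that $V$ itself is reachable.

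We can thus choose three waveforms:

1. The first takes each unsqueezed mode to the initial data of $y_0$ in Appendix A, evaluated with $\omega=\omega_l$.
2. The second has transfer matrix $-\mathbb 1$ for every mode. Repeating it an odd number of times makes it as long as needed for complete decay.
3. The third inverts the first.

We apply the second waveform an even number of times between the other two, with a $\pi$ pulse at the start of each repetition. The absorption kicks then cancel in pairs in every mode.

Whatever the shape of $v$, Grönwall's inequality bounds the deviation from free evolution after pulse $j$:

$$
\big|y_l(t_j+s)-(-1)^jy_l(t_0)\,y_0(s)/y_0(0)\big|\le\max|y_0|\,\big(e^{2v_0s/\omega_l}-1\big).
$$

By dominated convergence, $\tilde\beta_l(t_j)\to(\omega_l^2+\gamma^2/4)^{-1/2}$ as $v_0\to0$, uniformly in $j$. A kick on the illuminated ion displaces mode $l$ by $\xi_l$ times the amount in Eq. (3). Taking $v_0$ small enough gives Eq. (16).
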